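# Ergodic Weak-Chaos Ratchet Accelerators of Maximal Efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chaotic sea of a kicked rotor can gain momentum steadily under a force of zero mean. Dana and Roitberg found a piecewise linear rotor, with kicks of size at most 3/2, whose ratchet acceleration tends to 1/4 as the chaos is switched off. Their calculation assumes an identification of the chaotic region, and the weakness of the chaos was shown numerically. We prove both statements and then exceed their maximum. For a class of rotors containing their solvable model at all parameter values, the chaotic region is a polygonal web on which the map is Bernoulli. Almost every chaotic orbit therefore has the same, explicitly known, acceleration. The Lyapunov exponent of their model is $\frac43 b\ln(1/b)+O(b)$, where $b$ is the web width. In our class the acceleration is less than half of the largest kick, and this bound is approached as the Lyapunov exponent tends to zero. With kicks of size 3/2 the limiting acceleration is 3/4, three times the earlier value.

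## I. INTRODUCTION

A Hamiltonian ratchet carries a directed chaotic current without bias, noise or dissipation [1,2]. The current is tied to the regular part of phase space by a sum rule: the chaotic sea must compensate whatever the islands transport [2]. Gong and Brumer [3] applied this principle to accelerator-mode islands of strongly kicked rotors and obtained a directed *acceleration* of the sea.

Dana and Roitberg [4] showed that strong chaos is not needed. They started from the elliptic sawtooth map [5] and replaced its discontinuity by a steep strip of width $b$. For kick parameter $K=3$ they calculated the acceleration $A$ and found that its largest value, $1/4$, is reached as $b\to0$. We know of no later improvement; see Ref. [6] for a review of the setting. Three questions remained.

- The calculation assumes that all of the region swept out by the strip is chaotic, and it gives only an average over that region. Is the assumption true, and do individual orbits have this acceleration?
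- The Lyapunov exponent $\sigma$ was obtained numerically. How does it depend on $b$?
- Is $1/4$ the most that weak chaos can achieve with kicks of this size?

The closest rigorous work concerns other maps. Wojtkowski [7] used invariant cones to prove that chaos and islands coexist in a piecewise linear standard map, and Liverani and Wojtkowski [8] proved ergodicity of a chaotic domain of that map. Our systems are also related to linked twist maps [9]. Ergodicity for two opposing twists was proved for strong shear by Przytycki [10], and for further ranges by Pathak and by Myers Hill [11]. None of these results covers the model of Ref. [4], which has three linked strips and twists of two different slopes. Recent proofs of positive entropy for the smooth standard map [12] concern large kicks.

In this paper, we answer the three questions. We treat forces that agree with a sawtooth of slope $-K$, where $K=2$ or $3$, outside finitely many strips. We prove that the region swept out by the strips is a single Bernoulli component with positive Lyapunov exponent, with no smallness condition on $b$. We then prove that $|A|<\max|F|/K$, where $F$ is the kick, and we give explicit forces that approach this bound while $\sigma\to0$.

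The use of invariant cones and of returns to the overlaps of the strips follows Refs. [7,9,10]. We also use Hopf's argument [13] and an estimate on short invariant manifolds of the kind used in Sinai's method [8]. The final step, which we have not seen used for this purpose, is to show that an invariant set has finite perimeter and that hyperbolicity forces this perimeter to vanish.

Section II recalls the results of Ref. [4]. Section III defines the systems and states the ergodic theorem. Section IV gives the acceleration and the Lyapunov exponent, Sec. V determines the maximal acceleration, and Sec. VI concludes. The longer proofs are in the Appendices.

## II. BACKGROUND ON WEAK-CHAOS RATCHET ACCELERATORS

Consider the map

$$p_{n+1}=p_n+F(x_n),\qquad x_{n+1}=x_n+p_{n+1}\ \ \mathrm{mod}\ 1, \tag{1}$$

where $F$ is continuous, has period 1 and has zero mean. Taking $p$ modulo 1 gives an area-preserving map of the torus. If $C$ is an invariant region of area $S$, its mean momentum gain per kick is

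$$A=\frac1S\int_C F=-\frac1S\int_{\mathbb T^2\setminus C}F . \tag{2}$$

The second equality is the sum rule of Refs. [2,3]. To compare forces of different sizes we use the *efficiency* $|A|/\max|F|$.

The solvable model of Ref. [4] has parameters $b_1,b_2>0$ with $b=b_1+b_2<1$. Its force is

$$F(x)=\begin{cases}3l_1x,&0\le x\le b_1,\\ 3(c-x),&b_1<x<1-b_2,\\ 3l_2(x-1),&1-b_2\le x<1,\end{cases} \tag{3}$$

where $c=(1-b_2)/(2-b)$, $l_1b_1=c-b_1>0$ and $l_2b_2=1-b_2-c>0$. Assuming that the iterates of the strip $-b_2<x<b_1$ make up the chaotic region, Dana and Roitberg found

$$A=\frac{(b_1-b_2)(1-3b)}{2b(2-b)} \tag{4}$$

when both accelerator islands are present. As $b\to0$ with $b_2/b_1\to0$, one has $A\to1/4$ and $\max|F|\to3/2$. The limiting efficiency is $1/6$.

## III. WEB MODELS AND THEIR BASIC PROPERTIES

### A. General

Let $K\in\{2,3\}$, and let $F$ be continuous and piecewise linear, with finitely many pieces and zero mean. We call $F$ a *web force of type $K$* if there is a nonempty finite union $I$ of open intervals, of total length $b<1$, with the following properties.

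1. For a suitable origin of $x$, the circle map $h(x)=F(x)+Kx \bmod 1$ vanishes outside $I$.
2. On every linear piece in $I$, $|h'|>K$.
3. If $K=2$, then $I=-I$, and $h'(x)$ and $h'(-x)$ have the same sign on $I$.

We write

$$\tau=\min_I|h'|,\qquad \lambda=\tau-K+1>1,\qquad W=\int_I|h'|\,dx .$$

The force (3) is a web force of type 3 for *all* $b_1,b_2$. Indeed, with the origin moved to $c$, the function $h$ vanishes on the middle interval and has slopes $3+3l_i>3$ elsewhere.

We use the area-preserving coordinates $z=(x_0,x_1)$. The map becomes $T(x_0,x_1)=(x_1,x_2)$, where

$$x_{n+1}+(K-2)x_n+x_{n-1}=h(x_n)\quad\mathrm{mod}\ 1. \tag{5}$$

It is a bi-Lipschitz homeomorphism of the torus. For $h\equiv0$ it would have finite order $Q$, with $Q=3$ for $K=3$ and $Q=4$ for $K=2$.

### B. Phase space

Call $n$ a *visit* if $x_n\in I$. If none of $n+1,\dots,n+K-1$ is a visit, Eq. (5) gives

$$x_{n+3}=x_n\quad(K=3),\qquad x_{n+2}=-x_n\quad(K=2). \tag{6}$$

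The case $K=3$ was observed in Ref. [4]. The same relations hold backward in time. Hence an orbit either has no visits, or has visits separated by gaps of at most $K$ in both time directions. The orbits with visits form the open invariant set

$$C=\{z:\ x_j\in I\ \text{for some}\ 0\le j<K\}, \tag{7}$$

which we call the *web*. It contains the strips $I\times\mathbb T$ and $\mathbb T\times I$, so it winds around the torus in both directions. Every point outside $C$ is fixed by $T^Q$.

A *block* is a maximal sequence of visits with all gaps equal to $K$. The last visits of blocks are the times at which the orbit lies in the open set

$$Y=\{z:\ x_0\in I,\ \text{and}\ x_j\in I\ \text{for some}\ 1\le j<K\}. \tag{8}$$

As long as a block containing time 0 lasts, Eq. (5) gives

$$x_{jQ}=x_0,\qquad x_{jQ+1}=x_1+j\,\omega(x_0),$$

where $\omega(x)=h(x)$ for $K=3$ and $\omega(x)=h(x)-h(-x)$ for $K=2$. If the block never ends, this rotation avoids $I$. Then $\omega(x_0)$ is rational, the orbit is periodic, and it never meets $Y$. The same argument applies backward in time. We obtain two facts.

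**(P1)** The first-return map $R:Y\to Y$ is defined everywhere and is bijective.

**(P2)** If $x_0\in I$ and $\omega(x_0)$ is irrational, every point of the circle $\{x_0\}\times\mathbb T$ has an iterate in $Y$.

Since $\omega'\ne0$ on each linear piece in $I$, (P2) applies to all but countably many $x_0\in I$.

### C. Hyperbolicity and ergodicity

**Theorem 1.** *For every web force, $T$ is Bernoulli on $C$ with respect to normalized area. Almost every point of $C$ has the same Lyapunov exponent $\sigma$, and*

$$0<\sigma\le 2b\ln\!\left(2+W/b^2\right). \tag{9}$$

The proof occupies Appendices A–D. Each completed block expands the unstable direction by at least $\lambda$. This gives straight stable and unstable segments in $Y$, and the area where they are shorter than $\delta$ is $O(\delta)$. Consequently the boundary of an invariant set has finite length in $Y$. That boundary is preserved by $R$, whereas $R^k$ or $R^{-k}$ stretches every tangent vector exponentially. Its length must therefore be zero.

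Theorem 1 shows that $C$ is exactly the chaotic region, up to zero area. By the ergodic theorem,

$$\lim_{n\to\infty}\frac{p_n-p_0}{n}=A\qquad\text{for almost every } z\in C. \tag{10}$$

By mixing, $\langle p_{n+1}-p_n\rangle\to A$ for every initial ensemble that has a density on $C$.

## IV. RATCHET ACCELERATION AND LYAPUNOV EXPONENT

Let $J$ be the complement of $I$ in the circle, and let $\bar F$ be the mean of $F$ over $I$. Then $\int_JF=-b\bar F$. For $x\in J$, let $\rho(x)$ be the length of the part of $\{x\}\times\mathbb T$ outside $C$. By Eq. (2),

$$S=1-\int_J\rho\,dx,\qquad SA=-\int_JF\rho\,dx .$$

For $K=2$ we have $\rho=1-b$, so

$$S=b(2-b),\qquad A=\frac{1-b}{2-b}\,\bar F. \tag{11}$$

For $K=3$, a point with $x_0=x\in J$ lies outside $C$ exactly when $x_1\notin I\cup(-x-I)$. Thus $\rho=1-2b+\Lambda$, where $\Lambda(x)=|I\cap(-x-I)|$. The integral of $\Lambda$ over the circle is $b^2$. With $V=\int_I\Lambda\,dx$, we get

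$$S=3b(1-b)+V,\qquad SA=b(1-2b)\bar F-\int_JF\Lambda\,dx. \tag{12}$$

Suppose now that $K=3$ and $I$ is a single interval. Let $x_J$ be the midpoint of $J$, and let $\mu=-b\bar F/(1-b)$ be the mean of $F$ on $J$. Then $F=\mu-3(x-x_J)$ on $J$, and $\mu\equiv-3x_J$ modulo 1.

Assume $3b+2|\mu|\le1$. The function $\Lambda$ is then a tent of half-width $b$, centered at $-2x_J\equiv x_J+\mu$ and supported in $J$. Hence $V=0$ and $\int_JF\Lambda\,dx=-2\mu b^2$, which gives

$$A=\frac{1-3b}{3(1-b)^2}\,\bar F\qquad(3b+2|\mu|\le1). \tag{13}$$

For the force (3), $\bar F=3(1-b)^2(b_1-b_2)/[2b(2-b)]$, and Eq. (13) reduces to Eq. (4). We can now make the results of Ref. [4] unconditional and quantify the weakness of the chaos.

**Theorem 2.** *For the force (3) and all $b_1,b_2$, the region swept out by the strip is the chaotic region, and the map is Bernoulli there. Almost every chaotic orbit has the acceleration (12). For $b\le1/6$ this acceleration equals (4), and*

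$$\frac{2b}{3(1-b)}\ln\frac1{37b^2}\ \le\ \sigma\ \le\ \frac{2b}{3(1-b)}\ln\frac2{b^2}. \tag{14}$$

*In particular, $\sigma=\frac43b\ln(1/b)+O(b)$, uniformly in $b_1/b_2$.*

*Proof.* The first two statements follow from Theorem 1 and Eq. (10). For this force $|\mu|\le3b/4$, so Eq. (13) applies when $b\le1/6$. The bounds (14) are proved in Appendix D. ∎

## V. MAXIMAL RATCHET ACCELERATION AT FIXED KICK SIZE

Equations (11) and (13) show what limits the acceleration of a thin web. A chaotic orbit spends a fraction of about $1/K$ of its time in $I$, and the other kicks nearly cancel. In model (3) the mean force in $I$ is at most about half of the largest kick. Both factors can be improved.

**Theorem 3.** *(a) Every web force of type $K$ satisfies*

$$|A|<\frac1K\max|F|. \tag{15}$$

*(b) Fix $M\ge3/2$ if $K=3$, or $M>1$ if $K=2$. There are web forces of type $K$ with $\max|F|\le M$ and arbitrarily small $b$ for which*

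$$A=\frac MK-O(b),\qquad 0<\sigma=O\!\left(b\ln\frac1b\right). \tag{16}$$

*Proof of (a).* Put $M=\max|F|$. For $K=2$, Eq. (11) gives $|A|\le M(1-b)/(2-b)<M/2$.

For $K=3$, the force is not constant on any piece, so $|F|<M$ almost everywhere. If $b\le1/2$, Eq. (12) writes $SA$ as an integral of $F$ against a weight whose absolute integral is

$$b(1-2b)+b^2-V\le b(1-b)\le S/3 .$$

Hence $|A|<M/3$. If $b>1/2$, the complement of $C$ lies in $J\times J$ and has area less than $1/4$. Equation (2) then gives $|A|<M/3$ as well. ∎

*Proof of (b) for $K=3$.* Put $\epsilon=b^2$. Let $G$ have period 1 and be linear between the following nodes.

| $y$ | $0$ | $\epsilon$ | $b-\epsilon$ | $b$ | $1$ |
|---|---|---|---|---|---|
| $G$ | $-\frac32(1-b)$ | $M-b$ | $M-2\epsilon$ | $\frac32(1-b)$ | $-\frac32(1-b)$ |

On $[b,1]$, $G$ has slope $-3$ and zero mean. Set $F=G+\mu$, with

$$\mu=-\int_0^bG\,dy=-bM+O(b^2),$$

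and take $I=(0,b)$. Then $F$ has zero mean, and condition 1 holds after a shift of the origin.

The slopes of $F$ on the three pieces of $I$ are, in order, positive, equal to 1, and at most $2-3/(2b)$. Thus $|F'+3|>3$ for small $b$, and $F$ is a web force. Since $-bM\le\mu<0$, we have

$$-M\le-\tfrac32(1-b)-bM\le F\le M .$$

Finally, $\bar F=M-O(b)$ and $W$ is bounded as $b\to0$. Equations (13) and (9) give Eq. (16). ∎

*Proof of (b) for $K=2$.* Write $y=x-1/2\in[-1/2,1/2]$ and $F=H(y)-2y$, so that $h=H$ modulo 1. For small $\beta>0$ put $\epsilon=\beta^2$. Let $H$ be linear between the nodes $\pm y$ listed below.

| $y$ | $\beta$ | $\beta+\epsilon$ | $\beta+2\epsilon$ | $\beta+2\epsilon+d$ | $\beta+3\epsilon+d$ | $1/2$ |
|---|---|---|---|---|---|---|
| $H(-y)$ | $M-7\beta$ | $-1$ | $0$ | $0$ | $-1$ | $-1$ |
| $H(y)$ | $M-\beta$ | $M$ | $-1$ | $-1$ | $1$ | $1$ |

The force vanishes at $y=\pm1/2$, so it is continuous on the circle. It has zero mean if

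$$d=2\beta(M-4\beta)+\epsilon(2M-2-4\beta),$$

which is positive for small $\beta$. Take

$$I=\{|y|<\beta+2\epsilon\}\ \cup\ \{\beta+2\epsilon+d<|y|<\beta+3\epsilon+d\}.$$

Then $I=-I$, $b=2\beta+6\epsilon$, and $H$ is an integer outside $I$.

On $(-\beta,\beta)$ we have $H'=3$. On the three mirror pairs of intervals of length $\epsilon$, taken outward, the slopes are both positive, both negative, and both positive. All six have absolute value at least $1/\beta$. Hence $F$ is a web force.

At the nodes $-\beta$, $\beta$ and $\beta+\epsilon$ one has $0<F<M$. At the other nodes $|F|\le1+O(\beta)$. Thus $\max|F|\le M$ for small $\beta$. Again $\bar F=M-O(b)$ and $W$ is bounded, so Eqs. (11) and (9) give Eq. (16). ∎

For $M=3/2$, the weak-chaos limits compare as follows.

| System | Limit of $A$ | Efficiency |
|---|---|---|
| Model (3) of Ref. [4] | $1/4$ | $1/6$ |
| Optimal web of type 3 | $1/2$ | $1/3$ |
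| Optimal web of type 2 | $3/4$ | $1/2$ |

By Theorem 3(a) and Eq. (11), the efficiency of web forces can approach $1/2$ *only* with $K=2$ and $b\to0$. Since $M$ is arbitrary, Theorem 3 also gives arbitrarily large accelerations with arbitrarily small positive Lyapunov exponent.

## VI. CONCLUSIONS

We have proved that the chaotic region of the solvable Dana–Roitberg accelerator is a single Bernoulli component for all values of its parameters. Their acceleration is therefore that of almost every chaotic orbit, and the Lyapunov exponent vanishes as $\frac43b\ln(1/b)$. Their value $1/4$ is not the limit of the effect. At the same kick size, a different strip profile doubles it and a web of type 2 triples it. Both new values are optimal for their type.

The bound (15) is a statement about web forces, not about all kicked rotors. Our proofs also rely on the exact relations (6) and on piecewise linearity. Noninteger $K$ and smooth forces remain open.

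## APPENDIX A: TANGENT DYNAMICS

Let $\Sigma$ be the finite set of breakpoints of $h$, including the endpoints of the intervals of $I$. An orbit is *regular* if it avoids $\Sigma$; almost every orbit is regular. Its tangent vectors obey

$$\xi_{n+1}+(K-2)\xi_n+\xi_{n-1}=t_n\xi_n,\qquad t_n=h'(x_n). \tag{A1}$$

For $z\in Y$, number the blocks so that block 0 ends at time 0. Let block $k$ have $m$ visits, the first at $s_k$ and the last at $e_k$. Put $u_k=\xi_{s_k}$ and $U_k=|u_k|$. The relations (6) hold for $\xi$ too, so $|\xi_n|=U_k$ at every visit of the block. All $t_n$ at these visits have one sign. Let $\Theta_k\ge\tau$ be the sum of their absolute values.

**Lemma 1.** *There are signs and numbers $D_k$, independent of $\xi$, such that*

$$\pm u_{k+1}\pm u_{k-1}=D_ku_k,\qquad \big||D_k|-\Theta_k\big|\le K-2. \tag{A2}$$

*Moreover,*

$$|\xi_n|\le2\max(U_{k-1},U_k,U_{k+1})\qquad(s_k-1\le n\le e_k+1). \tag{A3}$$

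*Proof.* Write $s=s_k$.

For $K=2$, put $v_i=(-1)^i\xi_{s+2i+1}$ for $-1\le i\le m-1$. Equation (A1) gives $v_i-v_{i-1}=t_{s+2i}u_k$. The end values are $v_{-1}=\pm u_{k-1}$ and $v_{m-1}=\pm u_{k+1}$. Summation gives (A2), and monotonicity of $v_i$ gives (A3).

For $K=3$, all visits of the block have the same slope $t$. Put $v_{-1}=-u_k-\xi_{s-1}$ and $v_i=\xi_{s+3i+1}$ for $0\le i\le m-1$. Then $v_i-v_{i-1}=tu_k$. The end values depend on the adjacent gaps:

- $v_{m-1}=u_{k+1}$ if the following gap is 1, and $v_{m-1}=-u_k-u_{k+1}$ if it is 2;
- $v_{-1}=-u_k-u_{k-1}$ if the preceding gap is 1, and $v_{-1}=u_{k-1}$ if it is 2.

Summation gives (A2) with $D_k\in\{mt-1,\,mt,\,mt+1\}$. At times in the range of (A3) that are not visits of this block, $\xi_n$ equals some $v_i$ or $-u_k-v_i$. Both sequences are monotone, and their end values have the form $u_{k\pm1}$ or $-u_k-u_{k\pm1}$. This proves (A3). ∎

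Since $|D_k|\ge\lambda+1$, Eq. (A2) yields

$$U_k\ge U_{k-1}\ \Longrightarrow\ U_{k+1}\ge\lambda U_k\quad\text{and}\quad|U_{k+1}-\Theta_kU_k|\le(K-1)U_k. \tag{A4}$$

The same holds with $k+1$ and $k-1$ exchanged.

Split $Y$ into the sets $Y_g$ on which block 1 starts at time $g$, where $1\le g<K$. On $Y_2$ one has $x_2=-x_0-x_1$. Thus $(x_0,x_g)$ are affine coordinates on $Y_g$, and $\max(U_0,U_1)$ is uniformly equivalent to the Euclidean norm. Applying (A4) forward if $U_1\ge U_0$, and backward otherwise, gives

$$\|DR^k\xi\|+\|DR^{-k}\xi\|\ge\kappa\lambda^k\|\xi\|\qquad(k\ge1), \tag{A5}$$

with an absolute constant $\kappa>0$.

Take solutions with $u_{-N}=0$ and $U_1=1$, and pass to a limit point as $N\to\infty$. By (A4) this gives an *unstable* solution $\xi^u$, with $U_1=1$ and $U_{k+1}\ge\lambda U_k$ for all $k$. By (A3) it tends to zero as $n\to-\infty$. The Wronskian of two solutions is constant, so any solution with this decay is a multiple of $\xi^u$. In particular, its direction depends only on the $t_n$ with $n\le0$.

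In the same way there is a *stable* solution $\xi^s$, with $U_0=1$ and $U_{k+1}\le U_k/\lambda$.

## APPENDIX B: STABLE AND UNSTABLE SEGMENTS

For regular $z\in Y_g$, define

$$r^u(z)=\inf_{n\le g}\frac{\operatorname{dist}(x_n,\Sigma)}{|\xi^u_n|},\qquad r^s(z)=\inf_{n\ge0}\frac{\operatorname{dist}(x_n,\Sigma)}{|\xi^s_n|}.$$

If $|a|<r^u(z)$, then $x_n+a\xi^u_n$ lies in the same linear piece as $x_n$ for all $n\le g$. It is therefore an exact orbit at these times. The initial points of these orbits form an open straight segment $\gamma^u(z)\subset Y_g$, which shrinks to zero length under backward iteration. Define $\gamma^s(z)$ likewise for forward iteration.

**Lemma 2.** *The area of $\{z\in Y:\min(r^u,r^s)<\delta\}$ is $O(\delta)$.*

*Proof.* Suppose $r^u(z)<\delta$, so that $\operatorname{dist}(x_n,\Sigma)<\delta|\xi^u_n|$ for some $n\le g$. The times $0<n\le g$ account for area $O(\delta)$, since $|\xi^u_n|\le2$ there.

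Otherwise $e_{k-1}<n\le e_k$ for some $k\le0$, and (A3) gives $|\xi^u_n|\le2U_{k+1}\le2\lambda^k$. The point $w=T^nz$ then lies in

$$N_k=\{\operatorname{dist}(x_0,\Sigma)<2\delta\lambda^k\},$$

whose area is at most $4(\#\Sigma)\delta\lambda^k$. Also, $z$ is the $(|k|+1)$-th point of $Y$ in the sequence $w,Tw,T^2w,\dots$.

The map sending $w$ to this point agrees with a power of $T$ on each of countably many pieces. It therefore cannot increase area. Summing over $k\le0$ gives $O(\delta)$.

For $r^s$, the time $n=0$ contributes $O(\delta)$. If $e_{k-1}<n\le e_k$ with $k\ge1$, then $|\xi^s_n|\le2\lambda^{1-k}$, and $z$ is the $k$-th point of $Y$ in $T^{-1}w,T^{-2}w,\dots$. The same summation applies. ∎

In the coordinates $(x_0,x_g)$, unstable segments are graphs over $x_g$ and stable segments are graphs over $x_0$. All have slope at most $1/\lambda$ in absolute value. Hence there is a constant $L$ such that, for nearby regular $z,z'\in Y_g$,

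$$r^u(z),\,r^s(z')>L|z-z'|\ \Longrightarrow\ \gamma^u(z)\cap\gamma^s(z')\ne\emptyset. \tag{B1}$$

**Lemma 3.** *Let $E\subset C$ be invariant under $T^q$ for some $q\ge1$. Then $1_E(z)=1_E(z')$ for almost every pair $(z,z')$ such that $\gamma^u(z)$ meets $\gamma^s(z')$.*

*Proof.* We first check absolute continuity. Two unstable segments that meet have the same past slopes $t_n$, so they are collinear. Now consider lines $X=a+\theta X'$ that do not cross for $|X'|<r$. Any two of them satisfy

$$|\theta_1-\theta_2|\le|a_1-a_2|/r .$$

Extend $\theta(a)$ with the same Lipschitz constant. The map $(a,X')\mapsto(a+\theta(a)X',X')$ is Lipschitz on bounded sets and bi-Lipschitz for $|X'|\le r/2$.

Using rational centers and radii, we obtain countably many such straightening charts that cover all the unstable segments. The same holds for the stable ones. Fubini's theorem in these charts gives two facts:

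- For almost every $z$, a given null set meets $\gamma^u(z)$ in zero length.
- The stable segments through a zero-length subset of $\gamma^u(z)$ cover zero area.

Thus, for almost every crossing pair, the crossing point avoids any given null set.

Now apply Hopf's argument. The forward and backward averages of a continuous function under $T^q$ agree almost everywhere. The forward average is constant on stable segments, and the backward average is constant on unstable segments. So the average takes the same value at $z$ and $z'$ for almost every crossing pair. Finally, $1_E$ is an almost everywhere limit of such averages. ∎

## APPENDIX C: ERGODICITY AND THE BERNOULLI PROPERTY

Let $E\subset C$ be invariant under $T^q$. We show that $E$ has zero or full area in $C$.

*Step 1: finite perimeter.* Apply Lemma 3 and (B1) to the pairs $(z,z+v)$ in $Y$. For almost every small vector $v$, the two values of $1_E$ can differ, apart from a null set, only in the following cases:

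- the two points lie in different sets $Y_g$;
- $r^u(z)\le L|v|$ or $r^s(z+v)\le L|v|$.

In the first case $z$ lies within $|v|$ of finitely many lines. Lemma 2 controls the second case. Hence

$$\int_{Y\cap(Y-v)}|1_E(z+v)-1_E(z)|\,dz=O(|v|).$$

By continuity of translations in $L^1$, this holds for all small $v$. Testing against smooth functions compactly supported in $Y$ shows that the distributional gradient of $1_E$ is a finite measure on $Y$. That is, $E$ has finite perimeter in $Y$. So does each $T^jE$, since it too is invariant under $T^q$.

The *essential boundary* $\partial^*E$ consists of the points where both $E$ and its complement have positive upper density. We use the De Giorgi–Federer theorem [14, Theorems 3.59 and 3.61]. It states that if $E$ has finite perimeter in an open planar set, then $\partial^*E$ is covered there, up to zero length, by countably many $C^1$ curves, and its length equals the perimeter. Length means one-dimensional Hausdorff measure and is denoted by $\ell$.

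*Step 2: the perimeter vanishes.* Put

$$\Gamma=Y\cap\bigcup_{j=0}^{q-1}\partial^*(T^jE).$$

By Step 1, $\Gamma$ is rectifiable and $\ell(\Gamma)<\infty$. Bi-Lipschitz maps preserve essential boundaries, so the union is invariant under $T$. By (P1), $R\Gamma=\Gamma$.

Each $x_n$ is Lipschitz along the covering curves, so it has an arclength derivative $\xi_n$ almost everywhere on $\Gamma$. We must allow for nonregular orbits. Almost everywhere on the set where $x_n\in\Sigma$, both $\xi_n$ and the derivative of $h(x_n)$ vanish. Equation (A1) therefore holds there with any value of $t_n$.

Choose $t_n=0$ at such times if $x_n\notin I$. If a visit of block $k$ lies in $\Sigma$, then $U_k=0$, and we choose $t_n=\tau$ at all visits of that block. With these choices, Lemma 1 and (A5) apply at almost every point of $\Gamma$.

The maps $R^{\pm k}$ are injective, and each agrees with powers of $T$ on countably many Borel pieces. The change-of-length formula and (A5) give

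$$2\ell(\Gamma)=\ell(R^k\Gamma)+\ell(R^{-k}\Gamma)=\int_\Gamma\left(\|DR^k\xi\|+\|DR^{-k}\xi\|\right)d\ell\ \ge\ \kappa\lambda^k\ell(\Gamma).$$

Letting $k\to\infty$ gives $\ell(\Gamma)=0$. Hence the indicator of each $T^jE$ is locally constant on $Y$, up to null sets.

*Step 3: passage to the whole web.* Since $T$ is a homeomorphism, $1_E$ is locally constant in the same sense on the open set $\Omega=\bigcup_nT^nY$.

Let $I_i$ be a component of $I$. The connected square $I_i\times I_i$ lies in $Y$. By (P2), the circle $\{x_0\}\times\mathbb T$ lies in $\Omega$ for almost every $x_0\in I_i$, and each such circle meets the square. So $1_E$ is constant almost everywhere on the strip $B_i=I_i\times\mathbb T$.

Applying this to every iterate of $E$ shows that $1_E$ is constant almost everywhere on each $T^jB_i$. For all $i$ and $i'$, the strips $B_i$ and $T^{-1}B_{i'}=\mathbb T\times I_{i'}$ overlap in positive area. All the constants therefore agree. The sets $T^jB_i$ cover $C$, so every power of $T$ is ergodic on $C$.

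*Step 4: the Bernoulli property.* We use the following theorem of Katok and Strelcyn [15]. Let an invertible area-preserving surface map and its inverse be $C^2$, with bounded first and second derivatives, outside a singular set whose $\epsilon$-neighborhood has area $O(\epsilon)$. An invariant set with nonzero Lyapunov exponents then splits into at most countably many ergodic components of positive area. Each is a finite cycle of sets on which a power of the map is Bernoulli.

Here the singular set is a finite union of lines, and Appendix D shows that the exponents on $C$ are nonzero. Since every power of $T$ is ergodic, there is one component and its cycle has length one. Thus $T$ is Bernoulli on $C$.

## APPENDIX D: THE LYAPUNOV EXPONENT

By Steps 1–3, $R$ is ergodic on $Y$, and by Kac's formula its mean return time is $S/|Y|$. Almost every point of $I\times\mathbb T$ belongs to exactly one finite block, so

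$$\int_Y\Theta_0\,dz=\int_{I\times\mathbb T}|h'(x_0)|\,dz=W .$$

For the unstable solution, (A4) gives $\lambda\le U_1/U_0\le\Theta_0+K-1$. The ergodic theorem for $R$ therefore yields

$$\sigma=\frac1S\int_Y\ln\frac{U_1}{U_0}\,dz .$$

By Jensen's inequality,

$$\frac{|Y|}S\ln\lambda\ \le\ \sigma\ \le\ \frac{|Y|}S\ln\!\left(K-1+\frac W{|Y|}\right). \tag{D1}$$

For $K=2$, $|Y|=b^2$. For $K=3$, $|Y|=\int_I|I\cup(-x-I)|\,dx=2b^2-V$. In both cases $b^2\le|Y|\le2b^2$ and $S\ge b$. This proves Eq. (9) and completes the proof of Theorem 1.

Now take the force (3) with $b\le1/6$. Then $V=0$, $S=3b(1-b)$, $|Y|=2b^2$ and $W=3$. Equation (D1) gives the upper bound in (14).

For the lower bound, note that $h$ increases by $3c$ and by $3(1-c)$ on the two pieces of $I$. Both numbers lie in $[1,2]$. The slope on piece $i$ is therefore at least $1/b_i\ge1/b\ge6$.

Let $m$ be the number of visits in the block ending at $(x,y)\in Y$, and suppose $m=j$. The condition that the block ends gives $y\in I\cup(-x-I)$. If the block starts at time $s$, then $y-jh(x)=-x-x_{s-1}$. The condition that it starts there puts this point in the same set. Hence

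$$y\in\mathcal O,\qquad y-jh(x)\in\mathcal O,$$

where $\mathcal O=I\cup(-I-I)$ has length at most $3b$.

Fix $y$. Multiplication by $j$ preserves length on the circle, and $h$ covers the circle at most twice on each piece. The second condition thus restricts $x$ to a set of length at most $6b(b_1+b_2)=6b^2$. It follows that $\{m=j\}$ has area at most $18b^3$, a fraction at most $9b$ of $Y$.

Consequently, $9bm\le a$ holds on a fraction at most $a$ of $Y$, for every $a>0$. The mean of $\ln(9bm)$ over $Y$ is then at least $\int_0^1\ln a\,da=-1$. By (A4),

$$\frac{U_1}{U_0}\ge\frac mb-2\ge\frac{2m}{3b}.$$

The mean of $\ln(U_1/U_0)$ is therefore at least $\ln[2/(27e\,b^2)]>\ln[1/(37b^2)]$. Multiplying by $|Y|/S=2b/[3(1-b)]$ gives the lower bound in (14).
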